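\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sch}{\mathcal S}
\newcommand{\UU}{\mathcal U^\eps}
\newcommand{\WP}{\mathcal{WP}^\eps}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\op}{{\rm op}^w}
\newcommand{\e}{{\rm e}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Wave packets at codimension one crossings]{A short proof of the transition formula for wave packets at codimension one crossings}
\author{Claude}
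\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fermanian Kammerer, Lasser and Robert on the passage of a semi-classical wave packet through a smooth eigenvalue crossing of codimension one. The non-adiabatic part of the solution is a single Duhamel integral. Away from the crossing we integrate by parts against the gap at the center of the packet. Near the crossing we linearize the Hamiltonian, which makes the integrand explicit. No superadiabatic projector or singular symbol is needed, and the remainder is of order $\eps^{3/5}$ instead of $\eps^{5/9}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H(t,z)$, $z=(x,\xi)\in\R^{2d}$, be a smooth function with values in the Hermitian $N\times N$ matrices, and let $\widehat H(t)$ be its semi-classical Weyl quantization. We study, for $0<\eps\le1$, the Cauchy problem
\begin{equation}\label{system}
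i\eps\partial_t\psi^\eps=\widehat H(t)\psi^\eps,\qquad
\psi^\eps(t_0)=\widehat{\vec V_0}\,\WP_{z_0}\varphi_0 .
\end{equation}
Here $\vec V_0(z)$ is an eigenvector of $H(t_0,z)$ for $z$ near $z_0$, the profile $\varphi_0$ belongs to $\Sch(\R^d)$, and
\[
\WP_{\zeta}\varphi(x)=\eps^{-d/4}\,\e^{ip\cdot(x-q)/\eps}\,\varphi\Big(\frac{x-q}{\sqrt\eps}\Big),\qquad \zeta=(q,p)\in\R^{2d}.
\]
The matrix $H$ has two smooth eigenvalues $h_1,h_2$, with smooth eigenprojectors, and they coincide on a hypersurface. When the center of the packet passes through this hypersurface, at a time~$t^\flat$, a second wave packet of size $\sqrt\eps$ appears on the other mode.

\medskip
For Hamiltonians that depend only on time, the order $\sqrt\eps$ goes back to M.~Born and V.~Fock \cite{BF}; see \cite{Hag89} for asymptotic expansions. The emitted wave packet was computed by G.~Hagedorn for Schr\"odinger operators with matrix-valued potential \cite[Chapter~5]{Hag94}, and by A.~Watson and M.~Weinstein for Bloch bands \cite{WW}. General Hamiltonians were treated by C.~Fermanian Kammerer, C.~Lasser and D.~Robert \cite[Theorem~3.8]{FLR1}; see also their survey \cite{FLR2}. They prove that, for $|t-t^\flat|\ge\eps^{2/9}$,
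\[
\psi^\eps(t)=\widehat{\vec V_1}(t)v_1^\eps(t)+\sqrt\eps\,{\bf 1}_{t>t^\flat}\,\widehat{\vec V_2}(t)v_2^\eps(t)+O(\eps^{5/9})
\]
in all the weighted spaces $\Sigma^k_\eps$. The functions $v_j^\eps$ solve the scalar equations associated with $h_j$, the eigenvectors $\vec V_j$ are parallel transported, and an explicit transfer operator gives the profile of $v^\eps_2$ in terms of that of $v^\eps_1$.

Away from the crossing, their proof uses superadiabatic projectors. These are singular on the crossing set and have to be localized by transported cut-offs of shrinking size. Near the crossing, it uses Egorov's theorem, second order expansions of the flows and actions, and a stationary phase analysis with operator-valued amplitudes. The later memoir \cite{FLR3} reaches expansions to every order, again with superadiabatic projectors outside the crossing region, and with a diagonalization of the operator inside.

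\medskip
The purpose of this note is to prove the theorem of \cite{FLR1} without any of these tools. We write $\psi^\eps-\widehat{\vec V_1}v_1^\eps$ as a Duhamel integral for the exact propagator of the system, and split this integral at $|s-t^\flat|=\delta$.
\begin{enumerate}
\item For $|s-t^\flat|\ge\delta$, we divide by the gap \emph{at the center of the packet}, which is a function of time only. The integrand then has an approximate primitive with two terms, and the integral is $O(\eps/\delta)$.
\item For $|s-t^\flat|\le\delta$, we replace the Hamiltonian by its first order Taylor polynomial, at a cost $O(\delta^4/\eps)$. This polynomial has \emph{constant} eigenprojectors and affine eigenvalues, and the integrand becomes exactly that of the transfer operator.
\end{enumerate}
The first bound gains a factor $\delta$ over the bound $\eps/\delta^2$ of \cite{FLR1}, and this is why the crude second step is enough. With $\delta=\eps^{2/5}$, the remainder is $O(\eps^{3/5})$ for $|t-t^\flat|\ge\eps^{2/5}$. We do not claim that this exponent is optimal, and we do not recover the higher order expansions of \cite{FLR3}.

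\medskip
Each ingredient has a history, and our contribution is the way they are combined. Integration by parts against the gap, away from a short interval around the crossing, is the method of \cite{BF} and of T.~Kato \cite{Kato}. Taylor expansion around the center of the packet, and around the crossing point, underlies the matched asymptotics of \cite{Hag94,WW}; see \cite{FGH} for conical crossings. The general transport equation, the transfer operator, and its origin in a time integral of a product of two scalar propagators are taken from \cite{FLR1}. Integrals of this kind also appear for hyperbolic systems with multiple characteristics \cite{KR}. No result of these papers is used in the proof, which relies only on the three standard facts recalled in the next section.

\section{Preliminaries}\label{sec:prelim}

We fix a time interval $I=[t_0,t_0+T]$ and collect what we need about the Weyl calculus, propagators, and scalar wave packets.

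\subsection{Quantization and propagators}
We write
\[
\widehat a\,u(x)=\op_\eps(a)u(x)=(2\pi\eps)^{-d}\int_{\R^{2d}}a\Big(\frac{x+y}2,\xi\Big)\e^{i\xi\cdot(x-y)/\eps}u(y)\,dy\,d\xi,
\]
\[
\{a,b\}=\sum_{n=1}^d\big(\partial_{\xi_n}a\,\partial_{x_n}b-\partial_{x_n}a\,\partial_{\xi_n}b\big),
\qquad
\|u\|_{\Sigma^k_\eps}=\sup_{|\alpha|+|\beta|\le k}\|x^\alpha(\eps\partial_x)^\beta u\|_{L^2}.
\]
For functions on $\R^d$, the notation $u=O(\eta)$ means that $\|u\|_{\Sigma^k_\eps}\le C_k\eta$ for \emph{every} $k\in\N$. The constants are independent of $\eps$, of the times in $I$, and of the parameter $\delta$ used below.

For $m\in\N$, let $S^m$ be the space of smooth scalar, vector or matrix symbols such that $|\partial^\alpha a(z)|\le C_\alpha(1+|z|)^m$ for all $\alpha$. If $a$ and $b$ range over bounded subsets of $S^m$ and $S^{m'}$, then $\widehat a:\Sigma^{k+m}_\eps\to\Sigma^k_\eps$ is bounded uniformly in $\eps$, and
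\begin{equation}\label{product}
\widehat a\,\widehat b=\widehat{ab}+\frac{\eps}{2i}\widehat{\{a,b\}}+\eps^2\,\widehat{r_\eps}
\end{equation}
with $r_\eps$ bounded in $S^{m+m'}$. The remainder vanishes if $a$ or $b$ is affine. See \cite[Chapter~4]{Zw}.

A smooth Hermitian symbol $H(t,z)$ is \emph{subquadratic} if $\partial_z^\alpha H$ is bounded on $I\times\R^{2d}$ for each $|\alpha|\ge2$. It is then bounded in $S^2$ for $t\in I$. By \cite{MaRo}, the equation $i\eps\partial_t\psi=\widehat H(t)\psi$ has a unitary propagator $\UU_H(t,s)$, which preserves $\Sch(\R^d)$ and satisfies
\begin{equation}\label{bounded}
\sup_{0<\eps\le1}\ \sup_{t,s\in I}\ \|\UU_H(t,s)\|_{\Sigma^k_\eps\to\Sigma^k_\eps}<\infty\qquad\text{for all }k\in\N.
\end{equation}
Thus both the propagators and the operators $\widehat a$ preserve estimates of the form $O(\eta)$. We use this without further comment.

\subsection{Scalar wave packets}
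Let $h$ be real, scalar and subquadratic. We denote by $\Phi_h^{t,s}$ the flow of $J\nabla_zh=(\partial_\xi h,-\partial_xh)$. Given $s\in I$ and $\zeta\in\R^{2d}$, the trajectory and its action are
\[
z(t)=(q(t),p(t))=\Phi_h^{t,s}(\zeta),\qquad S(t)=\int_s^t\big(p(r)\cdot\dot q(r)-h(r,z(r))\big)\,dr .
\]

\begin{proposition}[{\cite[Chapter~4]{CR}}]\label{prop:scalar}
For $\varphi\in\Sch(\R^d)$ and $t\in I$,
\[
\UU_h(t,s)\WP_\zeta\varphi=\e^{iS(t)/\eps}\,\WP_{z(t)}\big(\varphi(t)+\sqrt\eps\,\widetilde\varphi(t)\big)+O(\eps),
\]
where $\varphi(t)$ and $\widetilde\varphi(t)$ are independent of $\eps$ and bounded in $\Sch(\R^d)$. The leading profile $\varphi(t)$ is the metaplectic evolution of $\varphi$, that is, the solution of
\[
i\partial_t\varphi(t)=\op_1\big(\tfrac12\,{\rm Hess}_zh(t,z(t))\,w\cdot w\big)\varphi(t),\qquad\varphi(s)=\varphi,
\]
where $w$ is the phase space variable. If $h$ is affine in $z$, the formula is exact, with $\varphi(t)=\varphi$ and $\widetilde\varphi(t)=0$.
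\end{proposition}

We say that $u$ is a \emph{packet at $\zeta$} if $u=\WP_\zeta\varphi+O(\eps)$, where $\zeta$ and $\varphi$ may depend on all parameters but stay in bounded subsets of $\R^{2d}$ and $\Sch(\R^d)$. Constant phases can be absorbed in $\varphi$, so the function in Proposition~\ref{prop:scalar} is a packet at $z(t)$.

\begin{lemma}\label{lem:loc}
If $u$ is a packet at $\zeta$ and $a$ ranges over a bounded subset of $S^m$, then
\[
\widehat a\,u=O\big(|a(\zeta)|+\sqrt\eps\,|\nabla a(\zeta)|+\eps\big).
\]
\end{lemma}

\begin{proof}
A change of variables gives
\begin{equation}\label{intertwine}
\widehat a\;\WP_\zeta=\WP_\zeta\,\op_1\big(a(\zeta+\sqrt\eps\,\cdot)\big).
\end{equation}
Since $\WP_\zeta$ is unitary, this identity for the coordinate functions yields
\begin{equation}\label{WPnorm}
\|\WP_\zeta\varphi\|_{\Sigma^k_\eps}\le C_k\sum_{n=0}^k\eps^{n/2}\|\varphi\|_{\Sigma^n_1}.
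\end{equation}
It remains to insert in \eqref{intertwine} Taylor's formula $a(\zeta+\sqrt\eps w)=a(\zeta)+\sqrt\eps\,\nabla a(\zeta)\cdot w+\eps\,r(w)$, where $r$ is bounded in $S^{m+2}$.
\end{proof}

\section{Statement of the result}

We work under the following hypotheses.

\begin{assumption}[Codimension one crossing]\label{hyp}
\leavevmode
\begin{enumerate}
\item[a)] We have $H=h_1\Pi_1+h_2\Pi_2$, where $\Pi_1$ and $\Pi_2={\rm Id}-\Pi_1$ are smooth orthogonal projectors, and $H$, $h_1$, $h_2$ are smooth and subquadratic.
\item[b)] The functions $v=\frac12(h_1+h_2)$ and $f=\frac12(h_1-h_2)$ satisfy
\[
\partial_tf+\{v,f\}\neq0\quad\text{on}\quad\Upsilon=\{(t,z):f(t,z)=0\}.
\]
\end{enumerate}
\end{assumption}

These properties hold under \cite[Assumption~3.6]{FLR1}, with the normalization $h_1=v+f$, $h_2=v-f$ adopted there. The ranks of the projectors are arbitrary. The gap condition at infinity of \cite{FLR1} is not needed.

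\subsection{Parallel transport and the coupling vector}
Let $(h,\Pi)$ be one of the pairs $(h_j,\Pi_j)$, and let $(h^\perp,\Pi^\perp)$ be the other one. With $\DD=\partial_t+\{h,\cdot\}$, the parallel transport equation of \cite{FLR1} reads
\begin{equation}\label{transport}
\DD\vec V=\big(\Omega+[\DD\Pi,\Pi]\big)\vec V,\qquad
\Omega=-\tfrac12(h-h^\perp)\,\Pi\{\Pi,\Pi\}\Pi .
\end{equation}
This is a linear differential equation along each trajectory of $h$. Hence data in $\mathcal C_0^\infty(\R^{2d},\CC^N)$ at one time determine a smooth solution with compact support in $I\times\R^{2d}$. We attach to it the \emph{coupling vector}
\begin{equation}\label{def:R}
\vec R=-\partial_t\vec V-\tfrac12\{H+h,\vec V\}.
\end{equation}
The following algebraic lemma is proved in Appendix~\ref{app:algebra}.

\begin{lemma}\label{lem:algebra}
If a solution of \eqref{transport} satisfies $\vec V=\Pi\vec V$ at one time, then it does so at all times. Moreover, $\Pi\vec R=0$ everywhere, and
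\[
\vec R=\big(\partial_t\Pi^\perp+\{v,\Pi^\perp\}\big)\vec V\quad\text{on }\Upsilon.
\]
\end{lemma}

\subsection{Main result: passage through the crossing}
Let $\vec V_0\in\mathcal C_0^\infty(\R^{2d},\CC^N)$ be, for $z$ near $z_0$, a unit vector in the range of $\Pi_1(t_0,z)$. Let $\vec V_1$ be its parallel transport for the first mode, and set
\[
z_1(t)=\Phi_{h_1}^{t,t_0}(z_0),\qquad v_1^\eps(t)=\UU_{h_1}(t,t_0)\WP_{z_0}\varphi_0 .
\]
As in \cite{FLR1} (see the proof of Lemma~4.3 there), we consider a single passage: there is exactly one time $t^\flat\in I$ with $(t^\flat,z_1(t^\flat))\in\Upsilon$, and $t_0<t^\flat<t_0+T$. We denote by $z^\flat$, $S^\flat$ and $\varphi^\flat$ the center, the action and the leading profile of $v_1^\eps(t^\flat)$ given by Proposition~\ref{prop:scalar}.

The polarization and the size of the emitted packet are determined by
\begin{equation}\label{def:Rflat}
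\vec R^\flat=\big((\partial_t\Pi_2+\{v,\Pi_2\})\vec V_1\big)(t^\flat,z^\flat),\qquad\gamma^\flat=|\vec R^\flat|.
\end{equation}
Let $\vec V_2$ solve \eqref{transport} for the second mode, where $\vec V_2(t^\flat)\in\mathcal C_0^\infty$ lies in the range of $\Pi_2(t^\flat)$ near $z^\flat$ and
\begin{equation}\label{def:V2}
\gamma^\flat\,\vec V_2(t^\flat,z^\flat)=\vec R^\flat .
\end{equation}
For instance, if $\gamma^\flat\ne0$, one may normalize the vector $(\partial_t\Pi_2+\{v,\Pi_2\})\vec V_1$ near $z^\flat$. The profile of the emitted packet involves the parameters
\begin{equation}\label{def:param}
\mu^\flat=-\big(\partial_tf+\{v,f\}\big)(t^\flat,z^\flat)\neq0,\qquad
(\alpha^\flat,\beta^\flat)=2J\nabla_zf(t^\flat,z^\flat),
\end{equation}
the self-adjoint operator $\LL=\beta^\flat\cdot y-\alpha^\flat\cdot D_y$, with $D_y=-i\nabla_y$, and the \emph{transfer operator}
\begin{equation}\label{def:T}
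\mathcal T^\flat=\int_{-\infty}^{+\infty}\e^{i\mu^\flat\sigma^2}\e^{i\sigma\LL}\,d\sigma
=\sqrt{\frac{i\pi}{\mu^\flat}}\;\e^{-i\LL^2/(4\mu^\flat)} .
\end{equation}
The Fresnel integral is understood through the functional calculus of $\LL$, and the square root is the principal one. Since $\LL^2$ has a quadratic symbol, $\mathcal T^\flat$ preserves $\Sch(\R^d)$. We set
\[
z_2(t)=\Phi_{h_2}^{t,t^\flat}(z^\flat),\qquad
v_2^\eps(t)=\gamma^\flat\,\e^{iS^\flat/\eps}\,\UU_{h_2}(t,t^\flat)\,\WP_{z^\flat}\mathcal T^\flat\varphi^\flat .
\]
The trajectory $z_2$ is allowed to meet $\Upsilon$ again.

\begin{theorem}[Transition formula]\label{thm:main}
Let Assumption~\ref{hyp} hold, and let $\psi^\eps$ solve \eqref{system} with data as above. For each $k\in\N$ there is $C>0$ such that
\[
\Big\|\psi^\eps(t)-\widehat{\vec V_1}(t)v_1^\eps(t)-\sqrt\eps\,{\bf 1}_{t>t^\flat}\,\widehat{\vec V_2}(t)v_2^\eps(t)\Big\|_{\Sigma^k_\eps}\le C\eps^{3/5}
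\]
whenever $t\in I$, $0<\eps\le1$ and $\eps\le|t-t^\flat|^{5/2}$.
\end{theorem}

For $\eps\le1$, the condition $\eps\le|t-t^\flat|^{9/2}$ of \cite{FLR1} implies ours, and $3/5>5/9$. So Theorem~\ref{thm:main} contains \cite[Theorem~3.8]{FLR1}, once the following misprints in that statement are corrected.

\begin{remark}[The constants]
In the arXiv version of \cite{FLR1}, the theorem is stated with the opposite sign for $\vec V_2$, and with $\frac12(\partial_tf+\{v,f\})$ and $J\nabla_zf$ in place of \eqref{def:param}. The values \eqref{def:param} are the ones actually computed in \cite[Appendix~D]{FLR1}, in terms of $h_1-h_2=2f$.

Both corrections can be seen on $H=\xi+x\,(\Pi_1(x)-\Pi_2(x))$, with $d=1$ and $t^\flat=0$, a variant of the toy model of \cite{FLR2}. Along the line $x=x_0+t$, and with $\theta=(x_0t+t^2/2)/\eps$, the system gives exactly
\[
\frac{d}{dt}\big(\e^{-i\theta}\Pi_2\psi^\eps\big)=\e^{-2i\theta}\,\Pi_2'\,\big(\e^{i\theta}\psi^\eps\big),
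\]
where the factor $\e^{i\theta}$ removes the oscillation of the first mode. The coupling is $+\Pi_2'=\{v,\Pi_2\}$. For $(t,x_0)=\sqrt\eps(\sigma,y)$, the phase is $-2\theta=-\sigma^2-2\sigma y$, in agreement with $\mu^\flat=-1$ and $(\alpha^\flat,\beta^\flat)=(0,-2)$.
\end{remark}

\begin{remark}[Localization]\label{rem:cutoff}
By Lemma~\ref{lem:loc}, modifying $\vec V_j(t)$ within $S^m$, away from $z_j(t)$, changes $\widehat{\vec V_j}(t)v_j^\eps(t)$ by $O(\eps)$. The same holds for $\vec V_0$ and, by \eqref{bounded}, for $\psi^\eps(t)$. Compact supports are therefore no restriction. Moreover, multiplying the data of \eqref{transport} by a fixed cut-off, equal to $1$ near the center, does not change the solution near the trajectory. We may thus assume from now on that $\vec V_j=\Pi_j\vec V_j$ \emph{everywhere}. Lemma~\ref{lem:algebra} then applies to the two coupling vectors $\vec R_1,\vec R_2$, and gives in particular
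\begin{equation}\label{Rflat}
\vec R_1(t^\flat,z^\flat)=\vec R^\flat,\qquad\Pi_1(t^\flat,z^\flat)\vec R^\flat=0 .
\end{equation}
\end{remark}

\subsection{Organization of the proof}
Section~\ref{sec:outside} sets up the Duhamel integral and bounds it away from the crossing. Section~\ref{sec:inside} evaluates it near the crossing and concludes. Two short computations, on the parallel transport and on Fresnel integrals, are in the appendices.

\section{Analysis away from the crossing}\label{sec:outside}

In this section $j\in\{1,2\}$ is fixed, and we write $h=h_j$ and $h^\perp=h_{3-j}$.

\subsection{The Duhamel integral}
For a smooth, compactly supported $a:I\times\R^{2d}\to\CC^N$, we set
\[
X_j[a](s)=\UU_H(t^\flat,s)\,\widehat a(s)\,v_j^\eps(s).
\]
Its derivative is $\UU_H(t^\flat,s)\big(\frac i\eps(\widehat H\,\widehat a-\widehat a\,\widehat h)+\widehat{\partial_ta}\big)v_j^\eps(s)$. By \eqref{product}, this gives the identity on which the section rests:
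\begin{equation}\label{key}
\frac{d}{ds}X_j[a]=\frac i\eps\,X_j\big[(H-h)a\big]+X_j\big[\partial_ta+\tfrac12\{H+h,a\}\big]+O(\eps).
\end{equation}
For $a=\vec V_j$, the right-hand side is $-X_j[\vec R_j]+O(\eps)$. Integrating and applying $\UU_H(t,t^\flat)$, we obtain for all $s_0,t\in I$
\begin{equation}\label{duhamel}
\UU_H(t,s_0)\,\widehat{\vec V_j}(s_0)v_j^\eps(s_0)
=\widehat{\vec V_j}(t)v_j^\eps(t)+\UU_H(t,t^\flat)\int_{s_0}^tX_j[\vec R_j](s)\,ds+O(\eps).
\end{equation}

\subsection{Integration by parts}
Consider the gap at the center of the packet, and its zeros:
\[
g(s)=(h^\perp-h)(s,z_j(s)),\qquad Z_j=\{s\in I:g(s)=0\}\ni t^\flat .
\]
Since $\{f,f\}=0$, we have $|\dot g(s)|=2\,|\partial_tf+\{v,f\}|(s,z_j(s))$. By Assumption~\ref{hyp}, the zeros of $g$ are simple. So $Z_j$ is finite and, for some $c>0$,
\begin{equation}\label{gap}
|g(s)|\ge c\,{\rm dist}(s,Z_j),\qquad s\in I.
\end{equation}

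\begin{proposition}\label{prop:outside}
If $\delta\ge\sqrt\eps$ and $[s_1,s_2]\subset I$ is at distance at least $\delta$ from $Z_j$, then
\[
\int_{s_1}^{s_2}X_j[\vec R_j](s)\,ds=O(\eps/\delta).
\]
\end{proposition}

\begin{proof}
Let $b(s,z)=(h^\perp-h)(s,z)-g(s)$, and put $G_n=X_j[b^n\vec R_j]$ for $n=0,1,2$. Since $b$ vanishes at the center $z_j(s)$ of $v_j^\eps(s)$, Lemma~\ref{lem:loc} gives
\[
G_0=O(1),\qquad G_1=O(\sqrt\eps),\qquad G_2=O(\eps).
\]
Since $\Pi_j\vec R_j=0$, we have $(H-h)\,b^n\vec R_j=(g+b)\,b^n\vec R_j$. Therefore \eqref{key} yields
\[
-i\eps\,\dot G_0=gG_0+G_1+O(\eps),\qquad -i\eps\,\dot G_1=gG_1+O(\eps),
\]
where $G_2$ has been absorbed in the last remainder. On $[s_1,s_2]$ we have $c\sqrt\eps\le|g|\le C$. Hence the function
\[
Y=\frac{G_0}{g}-\frac{G_1}{g^2}
\]
is $O(1/|g|)$, and it satisfies
\[
-i\eps\,\dot Y=\Big(G_0+\frac{G_1}g\Big)-\frac{G_1}g
+O\Big(\frac{\eps}{|g|}+\frac\eps{g^2}+\frac{\eps^{3/2}}{|g|^3}\Big)
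=G_0+O\Big(\frac\eps{g^2}\Big).
\]
We integrate this relation. By \eqref{gap}, the boundary values of $Y$ are $O(1/\delta)$, and $\int_{s_1}^{s_2}g^{-2}\,ds\le C/\delta$.
\end{proof}

\subsection{A global estimate}
The next bound holds across the crossings. We need it for $j=2$, to propagate the emitted packet.

\begin{corollary}\label{cor:global}
For all $s_0,t\in I$,
\[
\UU_H(t,s_0)\,\widehat{\vec V_j}(s_0)v_j^\eps(s_0)=\widehat{\vec V_j}(t)v_j^\eps(t)+O(\sqrt\eps).
\]
\end{corollary}

\begin{proof}
The integrand in \eqref{duhamel} is $O(1)$, so the times within $\sqrt\eps$ of $Z_j$ contribute $O(\sqrt\eps)$. The other times form at most $\#Z_j+1$ intervals, on which we use Proposition~\ref{prop:outside} with $\delta=\sqrt\eps$.
\end{proof}

\section{Analysis near the crossing}\label{sec:inside}

We shift time so that $t^\flat=0$, and fix $\delta_0\in(0,1]$ with $[-\delta_0,\delta_0]\subset I$. Throughout this section $\sqrt\eps\le\delta\le\delta_0$. In particular, $\sqrt\eps\le\delta\le\delta^3/\eps$.

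\begin{proposition}\label{prop:inside}
We have
\[
\int_{-\delta}^{\delta}X_1[\vec R_1](s)\,ds=\sqrt\eps\;\widehat{\vec V_2}(0)v_2^\eps(0)+O\Big(\frac\eps\delta+\frac{\delta^4}\eps\Big).
\]
\end{proposition}

The proof uses two lemmas. The first one reduces the dynamics to affine Hamiltonians, and the second one solves the reduced problem.

\subsection{Linearizing the Hamiltonian}
Let $\ell_j(t,z)$ be the first order Taylor polynomial of $h_j$ at $(0,z^\flat)$, in all the variables $(t,z)$. By Proposition~\ref{prop:scalar}, up to a constant phase, $\UU_{\ell_j}(t,s)$ only moves the center of a wave packet by $(t-s)J\nabla_z\ell_j$.

\begin{lemma}\label{lem:linear}
Let $u=\WP_\zeta\varphi$, with $|\zeta-z^\flat|\le C\delta$ and $\varphi$ in a bounded subset of $\Sch(\R^d)$. For $|s|,|t|\le\delta$,
\begin{align*}
\UU_{h_1}(t,s)\,u&=\UU_{\ell_1}(t,s)\,u+O(\delta^3/\eps),\\
\UU_H(t,s)\,(\vec R^\flat u)&=\vec R^\flat\,\UU_{\ell_2}(t,s)\,u+O(\delta^3/\eps).
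\end{align*}
\end{lemma}

\begin{proof}
By Duhamel's formula, the two errors are
\[
\frac1{i\eps}\int_s^t\UU_{h_1}(t,r)\,\widehat{a_1}(r)\,\UU_{\ell_1}(r,s)u\,dr
\quad\text{and}\quad
\frac1{i\eps}\int_s^t\UU_{H}(t,r)\,\widehat{a_2}(r)\,\UU_{\ell_2}(r,s)u\,dr,
\]
where
\[
a_1=h_1-\ell_1,\qquad a_2=(H-\ell_2)\vec R^\flat=(h_2-\ell_2)\vec R^\flat+2f\,\Pi_1\vec R^\flat .
\]
These symbols are bounded in $S^2$. They vanish at $(0,z^\flat)$ together with their first derivatives in $(t,z)$, because $f$ and $\Pi_1\vec R^\flat$ both vanish there, by \eqref{Rflat}. The center of $\UU_{\ell_j}(r,s)u$ is within $C\delta$ of $z^\flat$, so at this center $|a_j(r)|\le C\delta^2$ and $|\nabla_za_j(r)|\le C\delta$. By Lemma~\ref{lem:loc}, both integrands are $O(\delta^2+\sqrt\eps\,\delta+\eps)=O(\delta^2)$.
\end{proof}

\subsection{Solving the linearized problem}

\begin{lemma}\label{lem:exact}
For $s=\sqrt\eps\,\sigma$,
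\[
\UU_{\ell_2}(0,s)\,\UU_{\ell_1}(s,0)\,\WP_{z^\flat}=\WP_{z^\flat}\,\e^{i\mu^\flat\sigma^2}\e^{i\sigma\LL}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\ell_1-\ell_2$, which is the first order Taylor polynomial of $2f$. On $\Sch(\R^d)$, the operator $W(s)=\UU_{\ell_2}(0,s)\,\UU_{\ell_1}(s,0)$ satisfies
\[
i\eps\,\dot W(s)=B(s)W(s),\qquad B(s)=\UU_{\ell_2}(0,s)\,\widehat\ell(s)\,\UU_{\ell_2}(s,0).
\]
Since \eqref{product} is exact for affine symbols, $\dot B$ is the constant $\partial_t\ell+\{\ell_2,\ell\}=-2\mu^\flat$. By \eqref{intertwine} and \eqref{def:param}, $B(0)\WP_{z^\flat}=-\sqrt\eps\,\WP_{z^\flat}\LL$. Hence $w(\sigma)=(\WP_{z^\flat})^{-1}W(\sqrt\eps\,\sigma)\WP_{z^\flat}$ solves
\[
\partial_\sigma w=i(2\mu^\flat\sigma+\LL)w,\qquad w(0)={\rm Id},
\]
and so $w(\sigma)=\e^{i\mu^\flat\sigma^2}\e^{i\sigma\LL}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:inside}}
Let $u^\flat=\e^{iS^\flat/\eps}\WP_{z^\flat}\varphi^\flat$ and $u(s)=\UU_{\ell_1}(s,0)u^\flat$, for $|s|\le\delta$. The center of $u(s)$ is within $C\delta$ of $z^\flat$. Since $v_1^\eps(0)=u^\flat+O(\sqrt\eps)$, the first formula of Lemma~\ref{lem:linear} gives $v_1^\eps(s)=u(s)+O(\delta^3/\eps)$. By \eqref{Rflat} and Lemma~\ref{lem:loc}, applied to $\vec R_1(s)-\vec R^\flat$, we have $\widehat{\vec R_1}(s)u(s)=\vec R^\flat u(s)+O(\delta)$. The second formula of Lemma~\ref{lem:linear} now yields
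\[
X_1[\vec R_1](s)=\vec R^\flat\,\UU_{\ell_2}(0,s)\,\UU_{\ell_1}(s,0)\,u^\flat+O(\delta^3/\eps).
\]
We integrate and use Lemma~\ref{lem:exact}. With $M=\delta/\sqrt\eps\ge1$, we obtain
\[
\int_{-\delta}^\delta X_1[\vec R_1](s)\,ds
=\sqrt\eps\,\vec R^\flat\,\e^{iS^\flat/\eps}\,\WP_{z^\flat}\int_{-M}^M\e^{i\mu^\flat\sigma^2}\e^{i\sigma\LL}\varphi^\flat\,d\sigma+O(\delta^4/\eps).
\]
By \eqref{WPnorm} and Lemma~\ref{lem:tail}, replacing the last integral by $\mathcal T^\flat\varphi^\flat$ produces an error whose $\Sigma^k_\eps$ norm is at most
\[
C_k\sqrt\eps\,\Big(\frac1M+\sum_{n=1}^k\eps^{n/2}M^{n+1}\Big)\le C_k'\Big(\frac\eps\delta+\delta^2\Big)\le C_k'\Big(\frac\eps\delta+\frac{\delta^4}\eps\Big).
\]
Finally, by \eqref{def:V2} and Lemma~\ref{lem:loc},
\[
\sqrt\eps\,\vec R^\flat\,\e^{iS^\flat/\eps}\,\WP_{z^\flat}\mathcal T^\flat\varphi^\flat
=\sqrt\eps\,\vec V_2(0,z^\flat)\,v_2^\eps(0)
=\sqrt\eps\;\widehat{\vec V_2}(0)v_2^\eps(0)+O(\eps).
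\]
This proves the proposition.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\delta=\eps^{2/5}$, so that $\eps/\delta=\delta^4/\eps=\eps^{3/5}$ and the condition on $t$ reads $|t|\ge\delta$. All the terms in the theorem are $O(1)$, so we may assume that $\eps$ is small enough to have $\delta\le\delta_0$. Formula \eqref{duhamel}, with $j=1$ and $s_0=t_0$, reads
\[
\psi^\eps(t)-\widehat{\vec V_1}(t)v_1^\eps(t)=\UU_H(t,0)\int_{t_0}^tX_1[\vec R_1](s)\,ds+O(\eps).
\]
Recall that $Z_1=\{0\}$. If $t\le-\delta$, the right-hand side is $O(\eps^{3/5})$ by Proposition~\ref{prop:outside}. If $t\ge\delta$, we use Proposition~\ref{prop:outside} on $[t_0,-\delta]$ and $[\delta,t]$, and Proposition~\ref{prop:inside} on $[-\delta,\delta]$. The right-hand side then equals
\[
\sqrt\eps\;\UU_H(t,0)\,\widehat{\vec V_2}(0)v_2^\eps(0)+O(\eps^{3/5})
=\sqrt\eps\;\widehat{\vec V_2}(t)v_2^\eps(t)+O(\eps^{3/5}),
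\]
by Corollary~\ref{cor:global} with $j=2$.\qed

\appendix

\section{Algebraic properties of the parallel transport}\label{app:algebra}

\begin{proof}[Proof of Lemma~\ref{lem:algebra}]
For any derivation $\partial$, differentiating $\Pi^2=\Pi$ gives
\begin{equation}\label{offdiag}
\Pi\,\partial\Pi=(\partial\Pi)\Pi^\perp,\qquad\Pi(\partial\Pi)\Pi=0 .
\end{equation}
Hence $A=\Omega+[\DD\Pi,\Pi]$ satisfies $[A,\Pi]=\DD\Pi$ and $\Pi A\Pi=\Omega$. As in \cite{Kato}, the first relation shows that $\Pi\vec V$ solves \eqref{transport} whenever $\vec V$ does. By uniqueness, $\vec V=\Pi\vec V$ at all times. The second relation then gives $\Pi\,\DD\vec V=\Omega\vec V$.

Differentiating $\vec V=\Pi\vec V$, we find
\begin{equation}\label{dV}
\Pi^\perp\partial\vec V=(\partial\Pi)\vec V=-(\partial\Pi^\perp)\vec V .
\end{equation}
For two derivations $\partial$ and $\partial'$, \eqref{offdiag} and \eqref{dV} give $\Pi(\partial\Pi)\,\partial'\vec V=\Pi(\partial\Pi)(\partial'\Pi)\vec V$. Therefore $\Pi\{\Pi,\vec V\}=\Pi\{\Pi,\Pi\}\Pi\vec V$.

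We now insert $H=h+(h^\perp-h)\Pi^\perp$ in \eqref{def:R} and use the Leibniz rule:
\[
-\vec R=\DD\vec V+\tfrac12\,\Pi^\perp\{h^\perp-h,\vec V\}+\tfrac12(h-h^\perp)\{\Pi,\vec V\}.
\]
Applying $\Pi$ gives $-\Pi\vec R=\Omega\vec V-\Omega\vec V=0$. On $\Upsilon$ the last term of the formula vanishes. Since $h+\frac12(h^\perp-h)=v$, we obtain there
\[
\vec R=\Pi^\perp\vec R=-\Pi^\perp\big(\partial_t\vec V+\{v,\vec V\}\big)=\big(\partial_t\Pi^\perp+\{v,\Pi^\perp\}\big)\vec V,
\]
by \eqref{dV}.
\end{proof}

\section{Truncation of the transfer operator}\label{app:tail}

\begin{lemma}\label{lem:tail}
Let $\varphi\in\Sch(\R^d)$ and $\rho_M=\mathcal T^\flat\varphi-\int_{-M}^M\e^{i\mu^\flat\sigma^2}\e^{i\sigma\LL}\varphi\,d\sigma$. For $M\ge1$ and $n\in\N$,
\[
\|\rho_M\|_{L^2}\le C/M,\qquad\|\rho_M\|_{\Sigma^n_1}\le C_nM^{n+1}.
\]
\end{lemma}

\begin{proof}
We omit the superscript $\flat$. The second bound holds because $\mathcal T\varphi\in\Sch(\R^d)$, and because
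\[
\e^{i\sigma\LL}\varphi(y)=\e^{-i\sigma^2\alpha\cdot\beta/2}\,\e^{i\sigma\beta\cdot y}\,\varphi(y-\sigma\alpha)
\]
has norm at most $C_n(1+|\sigma|)^n$ in $\Sigma^n_1$.

For the first bound, let $E(a)=\int_a^{+\infty}\e^{i\mu\sigma^2}d\sigma$. This function is bounded on $\R$, and one integration by parts gives $|E(a)|\le1/(|\mu|a)$ for $a>0$. Completing the square, we have $\rho_M=m(\LL)\varphi$ with
\[
m(\lambda)=\int_{|\sigma|>M}\e^{i\mu\sigma^2+i\sigma\lambda}\,d\sigma
=\e^{-i\lambda^2/(4\mu)}\Big(E\big(M+\tfrac\lambda{2\mu}\big)+E\big(M-\tfrac\lambda{2\mu}\big)\Big).
\]
If $|\lambda|\le|\mu|M$, both arguments are at least $M/2$, so $|m(\lambda)|\le C/M$. Otherwise $|m(\lambda)|\le C\le C|\lambda|/(|\mu|M)$. By the spectral theorem, $\|\rho_M\|_{L^2}\le CM^{-1}\big(\|\varphi\|_{L^2}+\|\LL\varphi\|_{L^2}\big)$.
\end{proof}

\end{document}
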